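\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bm}{\bar m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Maxwell-Klein-Gordon ground states for $2<p\le3$]{Ground states of nonlinear Maxwell-Klein-Gordon equations and their nonrelativistic limit for $2<p\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maxwell-Klein-Gordon; Schr\"odinger-Poisson; nonrelativistic limit; ground state; a priori bound}

\begin{document}

\begin{abstract}
Jin and Seok proved that, for $3<p<6$, ground states of the nonlinear Maxwell-Klein-Gordon equations (NMKG) converge to ground states of the nonlinear Schr\"odinger-Poisson equations (NSP) as the speed of light $c$ tends to infinity. We treat the remaining range $2<p\le3$. For $2<p<3$, ground states exist for every charge when $c$ is large. Along subsequences they either converge to a solution of NSP or concentrate to the soliton of the uncoupled equation, and both cases occur. For $p=3$ we find the exact charge separating convergence from blow up. The main tool is an a priori bound for solutions of arbitrary sign and without symmetry. It also shows that, for $2<p<3$, the set of all nontrivial solutions of NSP is compact up to translations. Finally, we construct three positive solutions of NMKG and settle a conjecture of Jin and Seok in the negative.
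\end{abstract}

\maketitle

\section{Introduction}
Let $m,q,\mu>0$ and $c>\sqrt{\mu/m}$. An electrostatic solitary wave of the nonlinear Maxwell-Klein-Gordon equations with mass $m$, charge $q$ and frequency $mc^2-\mu$ is described by a real amplitude $u\in H^1(\R^3)$ and a potential $\Phi\in D^{1,2}(\R^3)$ with
\begin{equation}\tag{NMKG}\label{KG}
\left\{\begin{aligned}
&-\Delta u+\Big(m^2c^2-\big(mc-\tfrac{\mu}{c}+\tfrac{q}{c}\Phi\big)^2\Big)u=|u|^{p-2}u,\\
&-\Delta\Phi+\tfrac{q^2}{c^2}u^2\Phi=-q\big(m-\tfrac{\mu}{c^2}\big)u^2
\end{aligned}\right.\qquad\text{in }\R^3.
\end{equation}
Letting $c\to\infty$ formally, one arrives at the Schr\"odinger-Poisson system
\begin{equation}\tag{NSP}\label{SP}
-\Delta u+2m\mu u-2qm\phi u=|u|^{p-2}u,\qquad -\Delta\phi=-qmu^2\qquad\text{in }\R^3.
\end{equation}
In both systems the potential is determined by $u$, and solutions are the critical points of an action functional on $H^1(\R^3)$. We denote these functionals by $I_c$ and $I_\infty$ (see \eqref{action}). Let $\cS_c$ and $\cS_\infty$ be the sets of nontrivial solutions, with no restriction on sign or symmetry. A \emph{ground state} is an element of $\cS_c$ at which $E_c=\inf_{\cS_c}I_c$ is attained, and likewise for $c=\infty$.

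The literature on \eqref{KG} is usually phrased in terms of
\[
\bm=mc,\qquad \omega=mc-\mu/c,\qquad e=q/c,
\]
so that $0<\omega<\bm$. Benci and Fortunato \cite{BF} found infinitely many solutions for $4<p<6$. D'Aprile and Mugnai \cite{DM1,DM2} reached $2<p\le4$ under a restriction on $\omega/\bm$, and proved nonexistence for $p\notin(2,6)$. Azzollini, Pisani and Pomponio \cite{APP} obtained a solution for $3\le p<4$, and for $2<p<3$ when $\omega<\bm\sqrt{(p-2)(4-p)}$. Small $e$ is treated in \cite{JeS}. Infinitely many radial solutions for all $2<p<6$ and $0<\omega<\bm$ are asserted by Azzollini \cite{Az}. Ground states were constructed by Azzollini and Pomponio \cite{AP} and by Wang \cite{Wa}. To our knowledge, all results on ground states for $2<p<3$ keep $\omega/\bm$ below a constant less than $1$. They therefore do not apply as $c\to\infty$, since then $\omega/\bm\to1$.

For \eqref{SP}, Ruiz \cite{R} showed that $p=3$ is a dividing exponent. If $2<p\le3$, then $\cS_\infty=\emptyset$ for large $q$. If $2<p<3$, then $I_\infty$ is bounded below on the space $H^1_r$ of radial functions, and
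\[
q_0:=\sup\Big\{q>0\ \Big|\ \inf_{H^1_r}I_\infty<0\Big\}\in(0,\infty).
\]

The two systems were compared by Jin and Seok \cite{JS}. Their main theorem states that, for $3<p<6$, ground states of \eqref{KG} exist and converge in $H^2$, up to translations and subsequences, to ground states of \eqref{SP}. For $2<p<3$ and small $q$ they constructed two positive radial solutions which converge to solutions of \eqref{SP}. They also conjectured that $I_c$ has a global minimizer for large $c$. This leaves the following problem.

\medskip
\noindent{\bf Question.} Does \eqref{KG} have ground states for $2<p\le3$, and what happens to them as $c\to\infty$?
\medskip

Let $W$ be the positive radial solution of $-\Delta W+W=W^{p-1}$ in $H^1(\R^3)$, and put
\[
\cE=\Big(\frac12-\frac1p\Big)\int_{\R^3}W^p,\qquad \sigma=\frac{6-p}{p-2},\qquad \hat u(x)=(mc)^{-\frac2{p-2}}\,u\Big(\frac{x}{mc}\Big).
\]

\begin{thm}[Ground states for $2<p<3$]\label{T1}
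Fix $m,\mu,q>0$ and $2<p<3$.
\begin{enumerate}[$(i)$]
\item \eqref{KG} has a ground state for all sufficiently large $c$. There is $q_1=q_1(p,m,\mu)$ such that, if $q\ge q_1$, it has one for every $c>\sqrt{\mu/m}$.
\item Let $u_n$ be ground states for $c=c_n\to\infty$. Up to a subsequence, translations and a change of sign, one of the following holds:
\begin{enumerate}[$(a)$]
\item $u_n\to u$ in $H^2(\R^3)$ for some $u\in\cS_\infty$, and $E_{c_n}\to I_\infty(u)$;
\item $\hat u_n\to W$ in $D^{1,2}(\R^3)\cap L^p(\R^3)$, and $(mc_n)^{-\sigma}E_{c_n}\to\cE$.
\end{enumerate}
\item If $q<q_0$, only $(a)$ occurs, and $I_\infty(u)\le\inf_{H^1_r}I_\infty<0$. If $\cS_\infty=\emptyset$, in particular if $q$ is large, only $(b)$ occurs.
\end{enumerate}
\end{thm}

At $p=3$ the outcome is governed by the best constant in a Coulomb-Sobolev inequality,
\[
C_*=\sup_{u\in H^1\setminus\{0\}}\frac{\int|u|^3}{\|\nabla u\|_{L^2}\,N_0(u)^{1/2}}\in(0,1],\qquad N_0(u)=\iint\frac{u^2(x)u^2(y)}{4\pi|x-y|}\,dx\,dy.
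\]

\begin{thm}[Ground states for $p=3$]\label{T2}
Fix $m,\mu,q>0$, let $p=3$ and put $q_*=C_*/(3m)$. For every $c>\sqrt{\mu/m}$, \eqref{KG} has a ground state. For any choice of ground states $u_c$, the following holds as $c\to\infty$.
\begin{enumerate}[$(i)$]
\item If $q<q_*$, then $E_c\to E_\infty$ and, up to translations and subsequences, $u_c$ converges in $H^2(\R^3)$ to a ground state of \eqref{SP}.
\item If $q\ge q_*$, then $\cS_\infty=\emptyset$, $E_c\to\infty$ and $\|u_c\|_{H^1}\to\infty$.
\end{enumerate}
\end{thm}

The existence assertion in Theorem \ref{T2} is an endpoint version of the argument in \cite{JS}, and the scale invariance behind $q_*$ is the one studied by Ianni and Ruiz \cite{IR}. The real difficulty is $2<p<3$. In this range the Nehari and Pohozaev identities do not bound the norm of a solution by its action. Moreover, solutions with negative action exist, so one must exclude solutions made of many distant pieces, whose action could tend to $-\infty$. The arguments that do this apply to all solutions and give the next theorem.

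\begin{thm}[Compactness and an energy gap]\label{T3}
Fix $m,\mu,q>0$ and $2<p<3$.
\begin{enumerate}[$(i)$]
\item $\cS_\infty$ is compact in $H^2(\R^3)$ up to translations. In particular, \eqref{SP} has a ground state whenever it has a nontrivial solution.
\item Let $\varepsilon>0$. If $c$ is large enough, every $u\in\cS_c$ satisfies
\[
\dist_{H^2}(u,\cS_\infty)<\varepsilon\qquad\text{or}\qquad I_c(u)\ge(1-\varepsilon)(mc)^\sigma\cE.
\]
\end{enumerate}
\end{thm}

The proof of the a priori bound has three steps.
\begin{enumerate}[1.]
\item The Coulomb force between the two sides of a plane is bounded by the stress of $u$ near that plane.
\item If the total charge is large, there is a plane across which the long range force is of order one, while only boundedly many bumps of $u$ lie near it.
\item The cut can be bent around these bumps at negligible cost, and this contradicts the first step.
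\end{enumerate}
Playing Coulomb repulsion against the cost of a cut is familiar from the nonexistence of large minimizers in the Thomas-Fermi-Dirac-von Weizs\"acker and liquid drop models \cite{LO,FKN}. Those arguments use minimality, whereas here only the equation is available.

Our last theorem adds a third solution to those of \cite{JS}. It shows that the conjecture stated there fails, and gives the form in which it is true.

\begin{thm}[Three positive solutions]\label{T4}
Fix $m,\mu,q>0$ and $2<p<3$. For every $c>\sqrt{\mu/m}$ one has $\inf_{H^1_r}I_c=-\infty$. For large $c$ the following holds.
\begin{enumerate}[$(i)$]
\item \eqref{KG} has a positive radial solution $z_c$ with $(mc)^{-\sigma}I_c(z_c)\to\cE$ and $\hat z_c\to W$ in $D^{1,2}\cap L^p$ as $c\to\infty$.
\item If $q<q_0$, there are two more positive radial solutions $u_c$ and $v_c$, with $I_c(v_c)<0<I_c(u_c)$. Along subsequences, both converge in $H^2$ to positive solutions of \eqref{SP}. The solution $v_c$ is a local minimizer of $I_c$ on $H^1_r$ and has the least action among radial solutions. Its limits are global minimizers of $I_\infty$ on $H^1_r$.
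\end{enumerate}
\end{thm}

Some points remain open for $2<p<3$. We do not know whether a ground state exists when $q<q_1$ and $c$ is not large, although a least action \emph{radial} solution always exists (Proposition \ref{radial}). We do not prove that the limit in Theorem \ref{T1}$(ii)(a)$ is a ground state of \eqref{SP}, and we do not decide between $(a)$ and $(b)$ for intermediate $q$.

Section \ref{S2} sets up a common framework for the two systems and treats radial solutions. Section \ref{S3} contains the a priori bound. Sections \ref{S4} and \ref{S5} deal with ground states for $2<p<3$ and $p=3$, and Section \ref{S6} with the three positive solutions. Elementary estimates are collected in the Appendix.

\section{Preliminaries}\label{S2}
\subsection{Function spaces}
Integrals and norms are over $\R^3$ unless a domain is indicated, and $\|u\|_{D^{1,2}}=\|\nabla u\|_{L^2}$. For a density $\rho\ge0$ we write $\rho(\Omega)=\int_\Omega\rho$ and $d\rho=\rho\,dx$. A \emph{cube} is a closed unit cube with vertices in $\mathbb Z^3$. We use three classical facts.
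\begin{itemize}
\item (Strauss \cite{S}) If $u\in H^1_r$, then $|u(x)|\le C\|u\|_{H^1}/|x|$. The embedding $H^1_r\subset L^s$ is compact for $2<s<6$.
\item (Lions \cite{L}) Let $2<p<6$. A bounded sequence in $H^1$ which does not tend to $0$ in $L^p$ has, after translations, a subsequence with a nonzero weak limit.
\item (\cite{GNN,K}) Every nontrivial $H^1$ solution of $-\Delta U+U=|U|^{p-2}U$ satisfies $\int|U|^p\ge\int W^p$, with equality only for the translates of $\pm W$.
\end{itemize}

\subsection{Variational settings for NMKG and NSP}
Let $a,b>0$ and $e\ge0$. For $u\in H^1$, let $w\in D^{1,2}$ be the unique solution of $-\Delta w+e^2u^2w=u^2$, and set
\[
\theta=1-e^2w\in[0,1],\qquad \rho=\theta u^2,\qquad V=a+b^2(1+\theta)w.
\]
Thus $-\Delta w=\rho$ (see Lemma \ref{A1}). We consider the equation
\begin{equation}\label{eq}
-\Delta u+Vu=|u|^{p-2}u\quad\text{in }\R^3.
\end{equation}
It is equivalent to \eqref{KG}, with $\Phi=-bw$, when
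\[
a=\bm^2-\omega^2=2m\mu-\frac{\mu^2}{c^2}\in(m\mu,2m\mu),\qquad b=e\omega=q\Big(m-\frac{\mu}{c^2}\Big),\qquad e=\frac qc.
\]
In that case
\begin{equation}\label{screen}
b^2w=\omega^2(1-\theta),\qquad V=\bm^2-\omega^2\theta^2.
\end{equation}
It is equivalent to \eqref{SP} when $(a,b,e)=(2m\mu,qm,0)$. We abbreviate
\[
A=\int|u|^p,\qquad Q=\int\rho,\qquad F=b^2\int w\rho,\qquad T=\int|\nabla u|^2+au^2+b^2wu^2.
\]
The action is the $C^1$ functional (see \cite{BF,DM1})
\begin{equation}\label{action}
I(u)=\frac T2-\frac Ap,\qquad\text{with}\quad I'(u)v=\int\nabla u\cdot\nabla v+Vuv-|u|^{p-2}uv.
\end{equation}
It is $I_c$ or $I_\infty$ for the two choices of parameters above. Each of $a,b,w$ is at most its counterpart for \eqref{SP}. Together with \eqref{screen}, this gives
\begin{equation}\label{compare}
I_c(u)\le I_\infty(u),\qquad I_c(u)\le I_c^\sharp(u):=\frac12\int\big(|\nabla u|^2+\bm^2u^2\big)-\frac1p\int|u|^p.
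\end{equation}
For $W_c(x)=\bm^{2/(p-2)}W(\bm x)$ we have
\begin{equation}\label{Wc}
\max_{t\ge0}I_c^\sharp(tW_c)=\bm^\sigma\cE,\qquad \lim_{t\to\infty}I^\sharp_c(tW_c)=-\infty.
\end{equation}
In particular $I_c$ is unbounded below on $H^1_r$.

Let $u$ solve \eqref{eq}. Since $V$ is bounded, $u\in H^2\cap L^\infty$ by elliptic regularity, and hence $\nabla w\in L^\infty$. Testing with $u$ gives
\begin{equation}\label{nehari}
A=\int|\nabla u|^2+Vu^2=T+F,\qquad I(u)=\Big(\frac12-\frac1p\Big)A-\frac F2.
\end{equation}
So $\min\{1,a\}\|u\|_{H^1}^2\le A\le C\|u\|_{H^1}^p$, and $A$ is bounded away from zero on nontrivial solutions. We also use the density
\[
h=|\nabla u|^2+Vu^2+|u|^p,\qquad\text{for which}\quad\int h=2A.
\]

\subsection{Existence of radial solutions for $2<p<6$}
Let $\tilde I_c$ be obtained from $I_c$ by replacing $|u|^p$ with $u_+^p$. Its nontrivial critical points are positive solutions of \eqref{KG}, as one sees by testing with $u_-$ and applying the strong maximum principle.

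\begin{prop}\label{radial}
Let $2<p<6$ and $c>\sqrt{\mu/m}$. Every sequence in $H^1_r$ with $I_c(u_n)\le C$ and $I_c'(u_n)\to0$ has a convergent subsequence, and the same is true for $\tilde I_c$. Consequently \eqref{KG} has a positive radial solution with $I_c\le\bm^\sigma\cE$, infinitely many radial solutions, and a solution of least action among the nontrivial radial ones.
\end{prop}

Existence and multiplicity in this range are stated in \cite{Az}. The iteration used there passes to the limit along a subsequence in a system coupling two consecutive iterates, and we could not verify that these have the same limit. We give a direct proof, which also yields the Palais-Smale condition needed later.

\begin{proof}
Suppose that $S=\|u_n\|_{H^1}\to\infty$, and drop the index $n$. Constants may depend on $c$ here. By Strauss' inequality there is $R=CS$ such that $|u|^{p-2}\le a/2$ for $|x|\ge R$. Let $\eta=0$ on $B(0,R)$ and $\eta=1$ outside $B(0,2R)$, with $0\le\eta\le1$ and $|\nabla\eta|\le1/R$. Applying the derivative of the functional to $\eta^2u$, we get
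\[
\frac a2\int\eta^2u^2\le\int|\nabla\eta|^2u^2+o(S)\le C+o(S).
\]
On the other hand, $\rho(B(0,2R))\le8\pi R\,w(0)\le8\pi R/e^2$. Hence $Q\le CS$, and $F\le\omega^2Q\le CS$ by \eqref{screen}. This contradicts
\[
C+o(S)\ge I_c(u)-\frac1pI_c'(u)u=\Big(\frac12-\frac1p\Big)\int\big(|\nabla u|^2+Vu^2\big)-\frac F2.
\]
The same computation applies to $\tilde I_c$. Thus the sequence is bounded, and we may assume that $u_n\rightharpoonup u$ in $H^1_r$ and $u_n\to u$ in $L^p\cap L^{12/5}$. Since $w_n$ is bounded in $L^6$, we have $\int(V_n-a)u_n(u_n-u)\to0$. Testing with $u_n-u$ now gives strong convergence.

The origin is a strict local minimum, with $I_c\ge\frac14\min\{1,a\}\|u\|_{H^1}^2$ near it. By \eqref{compare}, $I_c\to-\infty$ at infinity on every finite dimensional subspace. The mountain pass theorem for $\tilde I_c$, together with \eqref{Wc}, gives the positive solution. The symmetric mountain pass theorem for $I_c$ gives infinitely many solutions. Finally, a minimizing sequence among nontrivial radial solutions converges along a subsequence, and its limit is nontrivial by \eqref{nehari}.
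\end{proof}

\section{Compactness of solutions without symmetry}\label{S3}
In this section $u$ is any solution of \eqref{eq}. Constants depend on $p$ and on positive upper and lower bounds for $a$ and $b$, but not on $e$ or $u$. The constant $\delta_0$ is that of Lemma \ref{A3}. We write $x=(x_1,x_2,x_3)$ and
\[
\cK(x,y)=\frac{x_1-y_1}{|x-y|^3}.
\]

\begin{lem}\label{force}
Let $2<p<6$.
\begin{enumerate}[$(i)$]
\item For every bounded Lipschitz function $\chi$,
\[
\iint\big(\chi(x)-\chi(y)\big)\cK(x,y)\,d\rho(x)\,d\rho(y)\le C\int|\nabla\chi|\,h.
\]
\item There is $\kappa>0$ such that, if $L\ge1$ and $\int_{|x_1-t|<L}h\le\delta_0$, then
\[
\iint_{x_1\ge t+1,\ y_1\le t-1}\cK(x,y)\,d\rho(x)\,d\rho(y)\le C\exp(-\kappa L).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $V=a+b^2(2w-e^2w^2)$, we have $\partial_1V=2b^2\theta\,\partial_1w$. Multiplying \eqref{eq} by $\chi\partial_1u\in H^1$ and integrating by parts, we obtain
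\[
-b^2\int\chi\rho\,\partial_1w=\int\partial_1\chi\Big(\frac12|\nabla u|^2+\frac12Vu^2-\frac1p|u|^p\Big)-\int\partial_1u\,\nabla u\cdot\nabla\chi.
\]
Now $-4\pi\partial_1w(x)=\int\cK(x,y)\,d\rho(y)$ and $\cK$ is antisymmetric. So the left side is $b^2/(8\pi)$ times the double integral in $(i)$, which proves $(i)$.

For $(ii)$ put $f(s)=\int_{|x_1-t|<s}h$. Let $1\le s\le L-2$, and apply Lemma \ref{A3}$(i)$ to a cutoff equal to $1$ for $|x_1-t|\le s$ and to $0$ for $|x_1-t|\ge s+1$. This gives $f(s)\le C(f(s+1)-f(s))$, that is, $f(s)\le\frac C{C+1}f(s+1)$. By iteration $f(1)\le C\exp(-\kappa L)$. Let
\begin{equation}\label{H}
H(s)=\min\big\{1,(s+1)_+/2\big\}.
\end{equation}
For $\chi=H(x_1-t)$ the integrand in $(i)$ is nonnegative, and $(ii)$ follows.
\end{proof}

A first consequence is that bounded sequences of solutions cannot split.

\begin{prop}\label{compact}
Let $2<p<6$ and $(a_n,b_n,e_n)\to(a,b,e)$, where $a,b>0$ and $e\ge0$. Let $u_n$ be nontrivial solutions of \eqref{eq} with parameters $(a_n,b_n,e_n)$, bounded in $H^1$. Up to a subsequence and translations, $u_n$ converges in $H^1$ to a nontrivial solution with parameters $(a,b,e)$, and the actions converge. If $p\le4$, the convergence holds in $H^2$. If the $u_n$ are radial, no translation is needed.
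\end{prop}
\begin{proof}
By \eqref{nehari} and Lions' lemma we may assume that $u_n\rightharpoonup u\ne0$ after translations. By Lemma \ref{A1}, $u$ solves the limit equation and $\rho_n\to\rho\not\equiv0$ in $L^1_{loc}$.

We claim that $u_n\to u$ in $L^p$. If not, Lions' lemma applied to $u_n-u$ gives, along a subsequence, points $\xi_n$ with $R_n=|\xi_n|\to\infty$ such that $u_n(\cdot+\xi_n)$ has a nonzero weak limit. By Lemma \ref{A1} there are $r,\gamma>0$ with
\[
\rho_n(B(0,r))\ge\gamma,\qquad\rho_n(B(\xi_n,r))\ge\gamma
\]
for large $n$. Rotate so that $\xi_n=(R_n,0,0)$. Fix an integer $N\ge2\sup_nA_n/\delta_0$ and divide $\{R_n/3<x_1<2R_n/3\}$ into $N$ slabs of equal width. On one of them the integral of $h_n$ is at most $\delta_0$. Lemma \ref{force}$(ii)$ then yields
\[
\gamma^2R_n^{-2}\le C\exp\big(-\kappa R_n/(6N)\big),
\]
which is false for large $n$. This proves the claim. For radial $u_n$ the claim holds without translations, by the compact embedding.

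By \eqref{nehari}, the sum of $\int|\nabla u_n|^2$, $a_n\int u_n^2$ and $\int(V_n-a_n)u_n^2$ converges to the corresponding sum for $u$. Each term is lower semicontinuous, so each converges, and $u_n\to u$ in $H^1$. By Lemma \ref{A1}, $w_n\to w$ and $V_n\to V$ uniformly, so the actions converge. If $p\le4$, then $|u_n|^{p-2}u_n$ converges in $L^2$, and by \eqref{eq} so does $\Delta u_n$.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
Let $2<p<3$ and $(a_n,b_n,e_n)\to(a,b,0)$, where $a,b>0$. Let $u_n$ be solutions of \eqref{eq} with parameters $(a_n,b_n,e_n)$. If $A_n\le KQ_n$ for some constant $K$, then $Q_n$ is bounded.
\end{prop}
\begin{proof}
Assume that $Q_n\to\infty$, and drop the index $n$. Constants $C$ may depend on $K$, but not on $n$ or on the number $L$ chosen in Step 3. Constants $C_L$ may also depend on $L$.

\medskip
\noindent{\bf Step 1.} \emph{Two distant groups of charge.}
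Choose $D>0$ such that $\sup_z\rho(B(z,D))=Q/2$. Some ball of radius $D$ carries charge at least $Q/4$. By Lemma \ref{A1}$(i)$ and $F\le A\le KQ$, we get $Q^2\le CDF\le CDQ$. Thus
\begin{equation}\label{QD}
Q\le CD.
\end{equation}
Cover that ball by a bounded number of balls of radius $D/10$. After a translation, $B=B(0,D/10)$ satisfies $\rho(B)\ge Q/C$. At least half of the charge lies outside $B(0,D)$, so there is $R=2^jD$, $j\ge0$, with
\[
\rho(\{R\le|x|<2R\})\ge2^{-j-2}Q=\frac{QD}{4R}.
\]
Each point of this annulus has a coordinate of modulus at least $R/2$. So after a rotation, $\Sigma=\{|x|<2R,\ x_1\ge R/2\}$ satisfies $\rho(\Sigma)\ge QD/(24R)$. On $\Sigma\times B$ we have $\cK\ge1/(CR^2)$. Put $\lambda=Q/R$. By \eqref{QD}, $R\to\infty$, $\lambda\le C$, and
\begin{equation}\label{G}
\Gamma:=\iint_{\Sigma\times B}\cK\,d\rho\,d\rho\ge\frac{Q^2D}{CR^3}\ge\frac{\lambda^3}{C}.
\end{equation}

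\medskip
\noindent{\bf Step 2.} \emph{$\Gamma$ is bounded away from zero.}
Divide $\{R/5<x_1<2R/5\}$ into $\lceil2KQ/\delta_0\rceil$ slabs of equal width. Their half width is at least $1/(C\lambda)$. Since $\int h\le2KQ$, on one of them the integral of $h$ is at most $\delta_0$. If $\lambda\to0$ along a subsequence, Lemma \ref{force}$(ii)$ and \eqref{G} give $\lambda^3\le C\exp(-\kappa/(C\lambda))$, which is impossible. Hence there is $\gamma_0>0$ such that $\Gamma\ge\gamma_0$ for all large $n$.

\medskip
\noindent{\bf Step 3.} \emph{A plane with few bumps.}
The function $x_1\mapsto\int_{\R^2}h\,dx_2dx_3$ has integral at most $2KQ\le CR$. By the weak type inequality for the Hardy-Littlewood maximal function, its maximal function is at most $C$ at some $t\in[R/5,2R/5]$. Translate so that $t=0$. Then
\begin{equation}\label{max}
\int_{|x_1|<s}h\le Cs\quad\text{for all }s>0,\qquad \Sigma\subset\{x_1\ge R/10\},\qquad B\subset\{x_1\le-R/10\}.
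\end{equation}
Fix $L\ge10$, independent of $n$. Let $Z$ be the set of centers of those cubes which meet $\{|x_1|\le L+1\}$ and on which $\int|u|^p>\delta_0$. By \eqref{max}, $\#Z\le CL$. We claim that there is $r_L$, independent of $n$, such that for large $n$ every $z\in Z$ has a radius $r_z\in[2L,r_L]$ with
\begin{equation}\label{thin}
\int_{B(z,2r_z)}h\le CL^{-2}r_z.
\end{equation}

Let $z\in Z$ be the center of the cube $\Pi$, and put $M(z)=\int(1+|y-z|)^{-1}d\rho(y)$. By \eqref{max}, $\int_\Pi h\le CL$, so $\|u\|_{L^6(\Pi)}\le C_L$. Since $\int_\Pi|u|^p>\delta_0$, H\"older's inequality gives $\int_\Pi u^2\ge1/C_L$. On $\Pi$ we have $w\ge M(z)/(4\pi)$, while $b^2\int_\Pi wu^2\le\int_\Pi h$. Therefore $M(z)\le C_L$, and
\[
\sum_{j\ge0}2^{-j}\rho(B(z,2^j))\le4M(z)\le C_L.
\]
Among sufficiently many consecutive terms with $2^j\ge8L$, the number depending only on $L$, one is at most $L^{-2}/4$. This gives $r_L$ and $r_z\in[2L,r_L]$ with
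\begin{equation}\label{thinrho}
\rho(B(z,4r_z))\le L^{-2}r_z.
\end{equation}
For $|x-z|\le4r_L$, split the integral defining $w(x)$ at $|y-z|=8r_L$. Using \eqref{max} and the Sobolev inequality, we get
\[
w(x)\le C_L\|u\|_{L^4(B(z,8r_L))}^2+CM(z)\le C_L.
\]
Since $e\to0$, it follows that $\theta\ge1/2$ on $\overline{B(z,4r_L)}$ for large $n$, uniformly in $z\in Z$. Apply Lemma \ref{A3}$(ii)$ with a cutoff equal to $1$ on $B(z,2r_z)$ and vanishing outside $B(z,4r_z)$. Then \eqref{thinrho} gives \eqref{thin}.

\medskip
\noindent{\bf Step 4.} \emph{Bending the cut.}
With $H$ as in \eqref{H}, let
\[
\zeta_z(x)=\min\big\{1,(2-|x-z|/r_z)_+\big\},\qquad\zeta=\max_{z\in Z}\zeta_z,\qquad\chi(x)=H(x_1)\big(1-\zeta(x)\big),
\]
where $\zeta=0$ if $Z$ is empty. We estimate both sides of Lemma \ref{force}$(i)$.

For the right side, let
\[
\eta(x)=\min\Big\{1,\ \frac{(\dist(x,Z)-1)_+}L,\ \frac{(L+1-|x_1|)_+}L\Big\}.
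\]
Then $\eta=1$ on $\{|x_1|<1,\ \zeta<1\}$, and $\int|u|^p\le\delta_0$ on every cube meeting $\supp\eta$. By Lemma \ref{A3}$(i)$ and \eqref{max},
\[
\int\eta^2h\le\frac C{L^2}\int_{|x_1|<L+1}u^2\le\frac CL.
\]
Together with \eqref{thin} and $\#Z\le CL$, this gives
\begin{equation}\label{rhs}
\int|\nabla\chi|\,h\le\int\eta^2h+\sum_{z\in Z}\frac1{r_z}\int_{B(z,2r_z)}h\le\frac CL.
\end{equation}

For the left side, write
\[
\chi(x)-\chi(y)=\big(H(x_1)-H(y_1)\big)\big(1-\zeta(x)\big)-H(y_1)\big(\zeta(x)-\zeta(y)\big).
\]
The first term times $\cK$ is nonnegative everywhere. For large $n$ it equals $\cK$ on $\Sigma\times B$, because $\zeta$ is supported in $\{|x_1|\le L+2+2r_L\}$ and $R\to\infty$. For the second term we use
\[
|\zeta(x)-\zeta(y)|\le\sum_{z\in Z}\frac{|x-y|}{r_z}\big(\mathbf 1_{B(z,2r_z)}(x)+\mathbf 1_{B(z,2r_z)}(y)\big)
\]
and $|\cK|\le|x-y|^{-2}$. Since $b^2w\rho\le h$, \eqref{thin} gives
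\begin{equation}\label{lhs}
\iint\big(\chi(x)-\chi(y)\big)\cK\,d\rho\,d\rho\ge\Gamma-\sum_{z\in Z}\frac{8\pi}{r_z}\int_{B(z,2r_z)}w\rho\ge\gamma_0-\frac CL.
\end{equation}
By Lemma \ref{force}$(i)$, \eqref{rhs} and \eqref{lhs}, we have $\gamma_0\le C/L$. Neither $\gamma_0$ nor $C$ depends on $L$, so a large $L$ gives a contradiction.
\end{proof}

\section{Nonrelativistic limit of ground states for $2<p<3$}\label{S4}
Throughout this section $2<p<3$. For a solution of \eqref{eq}, Lemma \ref{A2} with $\zeta=1$, \eqref{nehari} and H\"older's inequality give
\begin{equation}\label{cubic}
\int\theta|u|^3\le\frac A{2b},\qquad\int\theta|u|^p\le Q^{3-p}\Big(\frac A{2b}\Big)^{p-2}.
\end{equation}

\begin{lem}\label{field}
For every $u\in\cS_c$ and $k>0$,
\[
F\le\Big(\frac{4k^{p-2}}{3\omega^2}+\frac{\bm^2}{2bk}\Big)A+2Q^{3-p}\Big(\frac A{2b}\Big)^{p-2}.
\]
\end{lem}
\begin{proof}
Since $b^2w\le V\le\bm^2$, we have
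\[
F\le\int\theta Vu^2\le\int_{|u|\le k}Vu^2+\frac{\bm^2}k\int\theta|u|^3.
\]
Test \eqref{eq} with the truncation of $u$ at the levels $\pm k$. As $|u|^{p-1}\min\{|u|,k\}\le\min\{k^{p-2}u^2,|u|^p\}$, we get
\[
\int_{|u|\le k}Vu^2\le\int|u|^{p-1}\min\{|u|,k\}\le k^{p-2}\int_{\theta\le1/2}u^2+2\int\theta|u|^p.
\]
By \eqref{screen}, $V\ge\frac34\omega^2$ on $\{\theta\le1/2\}$, so $\int_{\theta\le1/2}u^2\le4A/(3\omega^2)$. Now apply \eqref{cubic}.
\end{proof}

\begin{prop}\label{blow}
Let $c_n\to\infty$ and $u_n\in\cS_{c_n}$, and assume that $A_n\to\infty$. Then
\begin{equation}\label{IA}
I_{c_n}(u_n)=\Big(\frac12-\frac1p+o(1)\Big)A_n,\qquad\liminf_{n\to\infty}\,(mc_n)^{-\sigma}I_{c_n}(u_n)\ge\cE.
\end{equation}
If $(mc_n)^{-\sigma}I_{c_n}(u_n)\to\cE$, then $\hat u_n\to W$ in $D^{1,2}\cap L^p$, up to a subsequence, translations and a change of sign.
\end{prop}
\begin{proof}
By Proposition \ref{key}, $Q_n/A_n\to0$. So \eqref{cubic} gives $\int\theta_n|u_n|^p=o(A_n)$. Taking $k=c_n^{4/(p-1)}$ in Lemma \ref{field}, we find
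\[
F_n\le Cc_n^{-2(3-p)/(p-1)}A_n+o(A_n)=o(A_n).
\]
The first assertion of \eqref{IA} follows from \eqref{nehari}.

Put $U_n=\hat u_n$, $\vartheta_n(x)=\theta_n(x/\bm_n)$ and $\mathcal V_n=1-(\omega_n/\bm_n)^2\vartheta_n^2$. Then $-\Delta U_n+\mathcal V_nU_n=|U_n|^{p-2}U_n$, and
\begin{equation}\label{alpha}
\alpha_n:=\bm_n^{-\sigma}A_n=\int|U_n|^p=\int|\nabla U_n|^2+\mathcal V_nU_n^2,\qquad\int\vartheta_n|U_n|^p=o(\alpha_n).
\end{equation}
On $\Omega_n=\{\vartheta_n\le1/2\}$ we have $\mathcal V_n\ge3/4$. By the H\"older and Sobolev inequalities,
\[
(1-o(1))\alpha_n=\int_{\Omega_n}|U_n|^p\le\Big(\int_{\Omega_n}U_n^2\Big)^{\frac{6-p}4}\Big(\int U_n^6\Big)^{\frac{p-2}4}\le C\alpha_n^{p/2}.
\]
So $\alpha_n$ is bounded away from zero. It suffices to consider a subsequence along which $\alpha_n\to\alpha\in(0,\infty)$.

For a small fixed $\tau>0$ and large $n$,
\[
\int_{|U_n|\le2\tau}|U_n|^p\le\frac43(2\tau)^{p-2}\alpha_n+o(1)\le\frac{\alpha_n}2.
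\]
Hence $(|U_n|-\tau)_+$ does not tend to $0$ in $L^p$. It is bounded in $H^1$, because its square is at most $\tau^{2-p}|U_n|^p$. By Lions' lemma, after translations and along a subsequence, $U_n\to U\neq0$ weakly in $D^{1,2}\cap L^p$ and almost everywhere. By \eqref{alpha}, $\mathcal V_nU_n-U_n\to0$ in $L^p$, and we may assume that this also holds almost everywhere. Thus $-\Delta U+U=|U|^{p-2}U$, and $U\in L^2$ by Fatou's lemma applied to $\mathcal V_nU_n^2$. Therefore
\[
\alpha\ge\int|U|^p\ge\int W^p,
\]
which proves the second assertion of \eqref{IA}. If $\alpha=\int W^p$, then $U$ is a translate of $\pm W$ and $U_n\to U$ in $L^p$. In addition $\int|\nabla U_n|^2+\mathcal V_nU_n^2\to\int|\nabla U|^2+U^2$. Lower semicontinuity of both terms gives $\nabla U_n\to\nabla U$ in $L^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
For \eqref{SP} we have $\theta\equiv1$, so \eqref{cubic} gives $A\le CQ$ on $\cS_\infty$. By Proposition \ref{key} with $e_n=0$, $Q$ and hence $A$ are bounded on $\cS_\infty$. Proposition \ref{compact} now gives $(i)$.

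If $(ii)$ failed, there would be $c_n\to\infty$ and $u_n\in\cS_{c_n}$ violating both inequalities. Along a subsequence, either $A_n$ is bounded or $A_n\to\infty$. The first case contradicts Proposition \ref{compact}, and the second contradicts Proposition \ref{blow}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}$(i)$ and $(ii)$]
Put $\nu=\frac12-\frac1p$. There are $c_0$ and $C_0$ such that
\begin{equation}\label{alt}
A\le C_0\quad\text{or}\quad I_c(u)\ge\frac\nu2A\qquad\text{for all }c\ge c_0,\ u\in\cS_c.
\end{equation}
Otherwise we would find $c_n\ge n$ and $u_n\in\cS_{c_n}$ with $A_n\ge n$ and $I_{c_n}(u_n)<\nu A_n/2$, contrary to \eqref{IA}. By Proposition \ref{radial}, $\cS_c\ne\emptyset$ and $E_c\le\bm^\sigma\cE$. For fixed $c\ge c_0$, a minimizing sequence for $E_c$ is bounded in $H^1$ by \eqref{alt}. Proposition \ref{compact} then yields a ground state.

For the assertion on large $q$, it suffices by the same argument and \eqref{nehari} to prove that $F\le\nu A$ on $\cS_c$ for every $c>\sqrt{\mu/m}$. In this paragraph constants depend only on $p,m,\mu$. If $\omega^2\le\nu m\mu$, then $F\le\omega^2\int u^2\le\omega^2A/a\le\nu A$. If $\omega^2>\nu m\mu$, then $c$ is bounded away from $\sqrt{\mu/m}$, so $b\ge q/C$; also $\bm^2=a+\omega^2\le C\omega^2$. Choose $k$ with $4k^{p-2}=\nu\omega^2$. Then $\bm^2/k\le C\omega^{2-2/(p-2)}\le C$, because $p<3$. Since $Q\le A/a$, Lemma \ref{field} gives
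\[
F\le\Big(\frac\nu3+\frac Cq+\frac C{q^{p-2}}\Big)A\le\nu A
\]
for $q\ge q_1(p,m,\mu)$. This proves $(i)$.

Let $u_n$ be as in $(ii)$. If $A_n$ is bounded along a subsequence, Proposition \ref{compact} gives $(a)$. Otherwise $A_n\to\infty$. Since $E_{c_n}\le(mc_n)^\sigma\cE$, Proposition \ref{blow} gives $(b)$.
\end{proof}

Part $(iii)$ is proved at the end of Section \ref{S6}.

\section{Nonrelativistic limit of ground states for $p=3$}\label{S5}
Let $p=3$ and put
\[
N_e(u)=\int wu^2=\max_{v\in D^{1,2}}\int2vu^2-|\nabla v|^2-e^2u^2v^2.
\]
By the implicit function theorem this is a $C^1$ function of $(e,u)$, and $\partial_eN_e(u)=-2e\int w^2u^2$. For $u^t(x)=t^2u(tx)$, scaling gives
\begin{equation}\label{scale}
I(u^t)=t^3\Big(\frac12\|\nabla u\|_{L^2}^2+\frac{b^2}2N_{te}(u)-\frac A3\Big)+\frac{ta}2\|u\|_{L^2}^2.
\end{equation}
Let $G(u)$ be the derivative of \eqref{scale} at $t=1$. Then
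\begin{equation}\label{IG}
3I(u)-G(u)=a\int u^2+b^2e^2\int w^2u^2.
\end{equation}
The functional $G$ is twice the Nehari functional minus the Pohozaev functional, so $G=0$ on solutions (see \cite{DM2,R}). Also, for a solution,
\[
\|\nabla u\|_{L^2}^2\le A\le C\|u\|_{L^2}^{3/2}\|\nabla u\|_{L^2}^{3/2}.
\]
Hence \emph{solutions with bounded action are bounded in $H^1$, uniformly in $c$}.

For $c\le\infty$ let
\[
\beta_c=\inf\Big\{\max_{[0,1]}I_c\circ\gamma\ \Big|\ \gamma\in C([0,1],H^1),\ \gamma(0)=0,\ I_c(\gamma(1))<0\Big\},
\]
with $\inf\emptyset=\infty$. By \eqref{compare}, $0<\beta_c<\infty$ and $\beta_c\le\beta_\infty$ for finite $c$.

\begin{prop}\label{mp}
For $p=3$ and $\sqrt{\mu/m}<c<\infty$ we have $E_c\le\beta_c$.
\end{prop}
\begin{proof}
We use the device of Jeanjean \cite{Je}. By \eqref{scale}, the functional $(s,v)\mapsto I_c(v^{\exp s})$ is $C^1$ on $\R\times H^1$. Its mountain pass level is $\beta_c$, and this level is approached by paths of the form $(0,\gamma)$. The minimax principle \cite[Theorem 2.8]{Wi} provides a Palais-Smale sequence at level $\beta_c$ whose distance from such paths tends to zero. So we obtain a Palais-Smale sequence $(s_n,v_n)$ with $s_n\to0$. Then $u_n=v_n^{\exp s_n}$ satisfies
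\[
I_c(u_n)\to\beta_c,\qquad I_c'(u_n)\to0,\qquad G(u_n)\to0.
\]
By \eqref{IG}, $u_n$ is bounded in $L^2$. Since $\|\nabla u_n\|_{L^2}^2\le C\|\nabla u_n\|_{L^2}^{3/2}+o(\|u_n\|_{H^1})$, it is bounded in $H^1$. It does not tend to $0$ in $L^3$, for otherwise $T_n\le A_n+o(1)\to0$ and $\beta_c=0$. By Lions' lemma and Lemma \ref{A1}, a subsequence converges weakly, after translations, to some $u\in\cS_c$. Since $G(u)=0$, Fatou's lemma in \eqref{IG} gives $I_c(u)\le\beta_c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
A minimizing sequence for $E_c$ is bounded in $H^1$, so a ground state exists by Proposition \ref{compact}. For \eqref{SP}, where $b=qm$ and $e=0$, let $P(u)$ be the bracket in \eqref{scale}. Then
\[
I_\infty(u^t)=t^3P(u)+\frac{ta}2\|u\|_{L^2}^2,\qquad G(u)=3P(u)+\frac a2\|u\|_{L^2}^2.
\]

Let $q<q_*$. Choose $u$ with $A>3b\|\nabla u\|_{L^2}N_0(u)^{1/2}$. This inequality is invariant under the dilations $u(\cdot/s)$, so we may assume that $\|\nabla u\|_{L^2}^2=b^2N_0(u)$. Then $P(u)<0$, and therefore $\beta_\infty<\infty$. By Proposition \ref{mp}, $E_c\le\beta_\infty$, so the ground states $u_c$ are bounded in $H^1$. By Proposition \ref{compact} they converge in $H^2$, up to translations and subsequences, to some $u_\infty\in\cS_\infty$, with $I_\infty(u_\infty)=\lim E_c\le\beta_\infty$. If $v\in\cS_\infty$, then $G(v)=0$. So $P(v)<0$, and $t\mapsto I_\infty(v^t)$ has its maximum at $t=1$ and tends to $-\infty$. Hence $\beta_\infty\le I_\infty(v)$. It follows that $I_\infty(u_\infty)=E_\infty$, which proves $(i)$.

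Let $q\ge q_*$. Then $P(u)\ge b\|\nabla u\|_{L^2}N_0(u)^{1/2}-A/3\ge0$ for all $u$. So $G(u)>0$ for $u\ne0$, and $\cS_\infty=\emptyset$. If $E_c$ or $\|u_c\|_{H^1}$ were bounded along a sequence $c\to\infty$, Proposition \ref{compact} would produce an element of $\cS_\infty$. This proves $(ii)$.
\end{proof}

\section{Nonrelativistic limit of three positive solutions for $2<p<3$}\label{S6}
Although $I_c$ is unbounded below, in the radial class it has a well whose size grows with $c$.

\begin{prop}\label{barrier}
Let $2<p<3$. There are $T_0,\kappa_0>0$ such that, for all $c\ge\sqrt{2\mu/m}$ and $u\in H^1_r$,
\[
T_0\le T\le\kappa_0\omega^\sigma\quad\Longrightarrow\quad \tilde I_c(u)\ge I_c(u)\ge T/4.
\]
\end{prop}
\begin{proof}
Note that $b\ge qm/2$ and $F\le T$. By Strauss' inequality there is $R=CT^{1/2}$ such that $|u|^{p-2}\le a/8$ for $|x|\ge R$. So this region contributes at most $T/8$ to $A$. By \eqref{screen}, $\int_{\theta\le1/2}u^2\le2T/\omega^2$. The H\"older and Sobolev inequalities then give
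\[
\int_{\theta\le1/2}|u|^p\le C\omega^{-\frac{6-p}2}T^{\frac p2}.
\]
By Lemma \ref{A1}$(i)$, $\rho(B(0,R))\le C(RT)^{1/2}\le CT^{3/4}$. By Lemma \ref{A2}, $\int\theta|u|^3\le CT$. Hence
\[
\int_{B(0,R)\cap\{\theta>1/2\}}|u|^p\le2\rho(B(0,R))^{3-p}\Big(\int\theta|u|^3\Big)^{p-2}\le CT^{\frac{p+1}4}.
\]
Since $(p+1)/4<1$, we obtain $A\le T/2$ if $T_0$ is large and $\kappa_0$ is small. This gives $I_c(u)\ge T/4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
That $I_c$ is unbounded below was seen in \eqref{compare} and \eqref{Wc}. Let $c$ be so large that $\kappa_0\omega^\sigma>\max\{T_0,C_0\}$ and \eqref{alt} holds.

For $(i)$, fix $t_0$ so large that $I_c^\sharp(t_0W_c)<0$ and $t_0^2\|\nabla W\|_{L^2}^2>\kappa_0$. Every path in $H^1_r$ from $0$ to $t_0W_c$ crosses $\{T=\kappa_0\omega^\sigma\}$. By Propositions \ref{radial} and \ref{barrier} and by \eqref{Wc}, the mountain pass theorem for $\tilde I_c$ gives a positive radial solution $z_c$ with
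\[
\kappa_0\omega^\sigma/4\le I_c(z_c)\le\bm^\sigma\cE.
\]
By \eqref{nehari}, $\int z_c^p\to\infty$. Proposition \ref{blow} shows that $\bm^{-\sigma}I_c(z_c)\to\cE$, and that $\hat z_c-W(\cdot-y_c)\to0$ in $D^{1,2}\cap L^p$ for suitable points $y_c$. Since $\hat z_c$ is even, $W(\cdot-y_c)-W(\cdot+y_c)\to0$ in $L^p$. This forces $y_c\to0$ and proves $(i)$.

For $(ii)$, note that $I_\infty$ is increasing in $q$. So for $q<q_0$ there is $v_0\in H^1_r$, $v_0\ge0$, with $I_\infty(v_0)<0$. Let
\[
\Omega_c=\{u\in H^1_r\mid T\le\kappa_0\omega^\sigma\}.
\]
Every fixed $v\in H^1_r$ belongs to $\Omega_c$ for large $c$. By Lemma \ref{A1} and the compact embedding, $T$ and $I_c$ are weakly lower semicontinuous on $H^1_r$. So $I_c$ has a minimizer $v_c$ on the bounded set $\Omega_c$, and we may take $v_c\ge0$. By \eqref{compare},
\begin{equation}\label{vc}
\limsup_{c\to\infty}I_c(v_c)\le\inf_{H^1_r}I_\infty<0.
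\end{equation}
By Proposition \ref{barrier}, $v_c$ satisfies $T<T_0$. Thus it is a local minimizer, hence a positive solution, and it is bounded in $H^1$ uniformly in $c$. Proposition \ref{compact} and \eqref{vc} show that it converges in $H^2$, along subsequences, to minimizers of $I_\infty$ on $H^1_r$. By \eqref{alt}, any radial solution with negative action satisfies $T\le A\le C_0$, and so lies in $\Omega_c$. Hence $v_c$ has the least action among radial solutions.

Finally, apply the mountain pass theorem to $\tilde I_c$, using paths in $H^1_r$ from $0$ to $v_0$. Since $a\ge m\mu$, there is $\delta>0$, independent of $c$, such that the resulting positive radial solution $u_c$ satisfies
\[
\delta\le I_c(u_c)\le\max_{0\le t\le1}I_\infty(tv_0).
\]
By \eqref{alt}, $u_c$ is bounded in $H^1$, and Proposition \ref{compact} gives its convergence. The limits of $u_c$ and $v_c$ are nonnegative and nontrivial, hence positive. For large $c$ the three solutions have different actions, so they are distinct.
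\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}$(iii)$]
If $q<q_0$, then $E_c\le I_c(v_c)$. So \eqref{vc} excludes $(b)$ and gives the bound on $I_\infty(u)$. If $\cS_\infty=\emptyset$, then $(a)$ is impossible.
\end{proof}

\appendix
\section{Basic estimates}
\begin{lem}\label{A1}
Let $u\in H^1$ and $e\ge0$.
\begin{enumerate}[$(i)$]
\item We have $0\le\theta\le1$. The function $w=\frac1{4\pi|x|}*\rho$ is continuous, and $\|w\|_{L^\infty}+\|w\|_{D^{1,2}}\le C\|u\|_{H^1}^2$. If $u\ne0$, then $\rho\not\equiv0$. For every ball,
\[
\rho(B(z,r))^2\le8\pi r\int w\rho.
\]
\item If $e_n\to e$ and $u_n\rightharpoonup u$ in $H^1$, then $w_n\rightharpoonup w$ in $D^{1,2}$ and $\rho_n\to\rho$ in $L^1_{loc}$. If $u_n\to u$ in $H^1$, then $w_n\to w$ uniformly.
\end{enumerate}
\end{lem}
\begin{proof}
The bounds $w\ge0$ and $e^2w\le1$ come from the maximum principle \cite{DM1}. Thus $-\Delta w=\rho$ with $0\le\rho\le u^2$. The estimates for $w$ follow from $\int|\nabla w|^2=\int w\rho$ and
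\begin{equation}\label{young}
\big\||x|^{-1}*f\big\|_{L^\infty}\le C\big(\|f\|_{L^1}+\|f\|_{L^2}\big).
\end{equation}
If $\rho\equiv0$, then $w=0$, $\theta=1$ and $u=0$. The last inequality in $(i)$ holds because $|x-y|\le2r$ on $B(z,r)$.

In $(ii)$, $w_n$ is bounded in $D^{1,2}\cap L^\infty$. By Rellich's theorem every weak limit solves the equation defining $w$, and so equals $w$. Hence $\theta_n\to\theta$ boundedly and locally in measure, and $\rho_n\to\rho$ in $L^1_{loc}$. If $u_n\to u$ in $H^1$, then $\rho_n\to\rho$ in $L^1\cap L^2$, and \eqref{young} applies.
\end{proof}

The next lemma localizes an inequality of Lions \cite{L2} which is central in \cite{R}.

\begin{lem}\label{A2}
For $u\in H^1$ and every bounded Lipschitz function $\zeta$,
\[
\int\zeta^2\theta|u|^3\le\|\nabla(\zeta u)\|_{L^2}\Big(\int\zeta^2w\rho\Big)^{1/2}\le\frac1{2b}\int\big(|\nabla(\zeta u)|^2+b^2\zeta^2w\rho\big).
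\]
\end{lem}
\begin{proof}
We may assume that $u\ne0$, so that $w>0$. For $f\in C_0^\infty$, testing $-\Delta w=\rho$ with $f^2/w$ gives
\[
\int\frac{\rho f^2}w=\int2\frac fw\nabla f\cdot\nabla w-\frac{f^2}{w^2}|\nabla w|^2\le\int|\nabla f|^2.
\]
By Fatou's lemma this extends to $f\in H^1$. Take $f=\zeta u$, and apply the Cauchy-Schwarz inequality to $\zeta^2\theta|u|^3=(\rho f^2/w)^{1/2}(\zeta^2w\rho)^{1/2}$.
\end{proof}

\begin{lem}\label{A3}
Let $u$ solve \eqref{eq} and let $\zeta$ be a bounded Lipschitz function. There are $\delta_0,C>0$, depending only on $p$ and on positive upper and lower bounds for $a$ and $b$, with the following properties.
\begin{enumerate}[$(i)$]
\item If $2<p<6$ and $\int_\Pi|u|^p\le\delta_0$ for every cube $\Pi$ meeting $\supp\zeta$, then $\int\zeta^2h\le C\int|\nabla\zeta|^2u^2$.
\item If $2<p<3$ and $\theta\ge1/2$ on $\supp\zeta$, then $\int\zeta^2h\le C\int(\zeta^2+|\nabla\zeta|^2)\rho$.
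\end{enumerate}
\end{lem}
\begin{proof}
Testing \eqref{eq} with $\zeta^2u$ gives
\[
X:=\int|\nabla(\zeta u)|^2+V\zeta^2u^2=\int\zeta^2|u|^p+\int|\nabla\zeta|^2u^2.
\]
Consequently $\int\zeta^2h\le3X+2\int|\nabla\zeta|^2u^2$, and it remains to bound $X$.

In case $(i)$, on each cube meeting $\supp\zeta$ we have
\[
\int_\Pi\zeta^2|u|^p\le\|u\|_{L^p(\Pi)}^{p-2}\|\zeta u\|_{L^p(\Pi)}^2\le C\delta_0^{\frac{p-2}p}\|\zeta u\|_{H^1(\Pi)}^2.
\]
Summing over the cubes, we get $\int\zeta^2|u|^p\le X/2$ if $\delta_0$ is small. Thus $X\le2\int|\nabla\zeta|^2u^2$.

In case $(ii)$, Lemma \ref{A2} gives $\int\zeta^2|u|^3\le X/b$. Since $|u|^p\le\frac b2|u|^3+Cu^2$, we get $\int\zeta^2|u|^p\le X/2+C\int\zeta^2u^2$. Thus $X\le C\int(\zeta^2+|\nabla\zeta|^2)u^2$, and $u^2\le2\rho$ on $\supp\zeta$.
\end{proof}

\end{document}
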